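# Absence of Clusters and the Dimer Equation of State in Bilayers of Cold Fermionic Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polar molecules with perpendicular dipole moments in two thin layers, starting from the full many-body Hamiltonian. For dimensionless dipole strength $U\ge100$ we prove that the interlayer dimer is the largest bound complex, whatever the number of molecules in each layer. We then bound the energy of the balanced Fermi gas above and below by those of two repulsive Bose gases. This gives the first two terms of the low-density interaction energy exactly. Both are logarithmic in the density, so mean-field expressions for the chemical potential fail in the dilute limit.

## I. Introduction

Fermionic polar molecules have been cooled to quantum degeneracy [1], and confinement to thin layers suppresses their chemical reactions [2]. In a bilayer with perpendicular dipoles, molecules in the same layer repel, while two molecules in different layers always form a bound dimer [3]. This suggests a BCS-BEC crossover controlled by both density and dipole strength [4,5].

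Zinner, Wunsch, Pekker and Wang [4] showed that the intralayer repulsion matters for this crossover. They took the dilute system to be a gas of dimers and treated the repulsion in the Born approximation. This gave $\mu=-E_B/2+nV_{\rm eff}(0)/2$, where $E_B$ is the dimer binding energy, $n$ the density per layer and $V_{\rm eff}$ the dimer-dimer potential. The picture presupposes that no larger cluster or self-bound liquid has lower energy.

In this paper we prove that it has none at strong coupling, and we correct the equation of state. Let $U=mD^2/\hbar^2d$, with $m$ the mass, $D$ the dipole moment and $d$ the layer spacing. For every $U\ge100$ and all populations $M\ge N$ of the two layers, we show that

$$H\ \ge\ -NE_B+\frac1{100}\sum_{\text{same layer}}\frac{D^2}{r^3}.\tag{1}$$

The ground-state energy in the infinite plane is therefore exactly $-NE_B$, and no cluster beyond the dimer is bound. For the same $U$, the energy per area of the balanced gas is

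$$e(n)=-E_Bn+\frac{\pi\hbar^2}{m}\,n^2Y\,\big[1-Y|\ln Y|+O(Y)\big],\qquad Y=\frac1{|\ln(nr_0^2)|},\tag{2}$$

as $nr_0^2\to0$. Here $r_0=Ud$ is the dipolar length, and the error is uniform in $U$.

Several other studies bear on these questions. References [5–7] treat the crossover by BCS theory and its many-body corrections. Matveeva and Giorgini [8] found composite-boson behavior by fixed-node Monte Carlo, which bounds the energy only from above. Volosniev *et al.* [9] argued that three and four molecules never bind, for any $U$ and either statistics, using a product form for the threshold wave function. Guijarro *et al.* [10] then found numerically, for up to six bosons, that clusters do bind for $U\lesssim1.2$ and break up at stronger coupling. Some restriction on $U$ is thus needed in a bound that, like Eq. (1), ignores statistics. We know of no earlier proof that covers all particle numbers in this system. Our strategy of paying localization errors with the repulsion follows the no-binding theorem for polarons of Frank, Lieb, Seiringer and Thomas [11].

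Section II defines the model. Section III proves Eq. (1), and Section IV proves Eq. (2). Section V discusses the limits of the results and the experimental parameters.

## II. Model

We take layers of zero width without tunneling and set $\hbar=m=d=1$. With $\mathbf x_1,\dots,\mathbf x_M$ in the upper layer and $\mathbf y_1,\dots,\mathbf y_N$ in the lower one,

$$H=-\frac12\sum\nabla^2+U\mathcal R-U\sum_{i,j}w(|\mathbf x_i-\mathbf y_j|),\qquad w(r)=\frac{2-r^2}{(1+r^2)^{5/2}}.$$

We call two molecules in the same layer a *bond*, and $\mathcal R$ is the sum of $s^{-3}$ over all bond lengths $s$. The lowest eigenvalue of $-\nabla^2-Uw$ is $-E_B$, with normalized eigenfunction $\phi>0$.

We need some elementary properties of $w$. Its derivative is $w'=-3r(4-r^2)(1+r^2)^{-7/2}\ge-3$. It decreases on $[0,2]$ and is negative for $r>\sqrt2$. Maximizing at $r^2=2/3$ and $r^2=5-\sqrt{21}$, respectively, gives

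$$r^3w\le0.2024,\qquad r^2w\le0.277.\tag{3}$$

As a function of $r^2$, $w$ is convex for $r^2<6$. Since $w(0)=2$, $w(0.3)<1.54$ and $w(0.5)<1.002$, its chords yield

$$w-1.54\le0.46\,(1-r^2/0.09)\qquad(r\le0.3),\tag{4}$$

$$(1.54-w)\,r^3\ge0.14\,r-0.046\qquad(r\ge0.3).\tag{5}$$

To check Eq. (5) on $[0.3,0.5]$, bound the left side by the convex function $3.36\,r^3(r^2-0.09)$ and take its tangent at $r=0.35$. For $r\ge0.5$, the left side is at least $0.538\,r^3$.

We also have $w\ge2-6r^2+\frac{45}4r^4-\frac{35}2r^6$. This follows from Taylor's theorem in $r^2$ for $r^2\le10$ and is evident beyond. A Gaussian trial state with $\langle r^2\rangle=1/20$ then gives $E_B\ge1.743U-20$, so

$$E_B\ge1.54\,U\qquad(U\ge100).\tag{6}$$

Finally, $w$ has Fourier transform $2\pi ke^{-k}\ge0$. Hence $\sum_{i,j}w\le M+N+\sum_{\rm bonds}w$, and Eq. (3) gives, for every $U>0$,

$$H\ge-U(M+N)+0.79\,U\mathcal R.\tag{7}$$

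The interaction is thus stable and decays as $r^{-3}$. By the standard argument [12], the energy density $e(n)$ for $M=N$ in a Dirichlet square of side $L\to\infty$, with $N/L^2\to n$, exists and is convex.

## III. Results for All Particle Numbers: Intralayer Interaction Effects on Cluster Formation

Let $U\ge100$ and $M\ge N$. We may assume $N\ge1$ and $M+N\ge3$, since Eq. (1) is otherwise immediate. No symmetry of the wave function $\Psi$ is used in this section.

For an interlayer pair $(i,j)$, let $\mathbf r_{ij}=\mathbf x_i-\mathbf y_j$. Let $\delta_{ij}$ be the distance from its midpoint to the nearest other molecule in either layer, with all distances measured in the plane. Define

$$\eta_{ij}=\max(r_{ij},0.3)/\delta_{ij}.$$

If $\eta_{ij}<2/3$, the two molecules are strictly closer to each other than to any third one. Such pairs therefore never share a molecule. We call a pair *isolated* if $\eta_{ij}<1/2$. Let $F$ be the set of molecules in no isolated pair, and let $N_F$ count those in the lower layer.

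We will prove the following sharper form of Eq. (1), where $\mathbf P_{ij}=\nabla_{\mathbf x_i}+\nabla_{\mathbf y_j}$:

$$\langle H\rangle+NE_B\ \ge\ T_{\rm cm}+\frac U{100}\langle\mathcal R\rangle+\frac U{50}\langle N_F\rangle,\qquad T_{\rm cm}=\frac14\sum_{i,j}\int_{\eta_{ij}<2/3}|\mathbf P_{ij}\Psi|^2.\tag{8}$$

*Dividing the energy.* As in Dyson's treatment of the Bose gas [13], we assign kinetic energy to neighboring pairs. Because the pairs are disjoint,

$$\frac12\sum\int|\nabla\Psi|^2\ \ge\ T_{\rm cm}+\sum_{i,j}\int_{\eta_{ij}<1/2}|\nabla_{\mathbf r_{ij}}\Psi|^2.\tag{9}$$

From the potential energy we set aside $U\mathcal R/100$ and call the rest $U\mathcal V$. A molecule $b$ contributes

$$t(A,b)=0.99\,s^{-3}-w(\tilde s)$$

to $\mathcal V$ through its interaction with an isolated pair $A$. Here $s$ is the distance from $b$ to the member of $A$ in its own layer, and $\tilde s$ is the distance to the other member. Isolation implies $\tilde s\ge3s/5$. Since $0.2024\,(5/3)^3<0.99$, Eq. (3) shows that $t\ge0$.

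Sharing each such interaction equally gives the identity

$$\mathcal V=\sum_A\Big[-w(r_A)+\frac12\sum_{b\notin A}t(A,b)\Big]+\Big[\mathcal V_F+\frac12\sum_A\sum_{b\in F}t(A,b)\Big],\tag{10}$$

where $\mathcal V_F$ contains the terms internal to $F$. We bound the first bracket quantum mechanically and the second pointwise.

*Isolated pairs.* Fix the midpoint of a pair $A$ and all other molecules, and put $\rho=\delta_A/2$. The pair can be isolated only if $\rho>0.3$, and it is then isolated exactly on the disk $r<\rho$. Write $\tau=r/\rho$. Keeping only the nearest molecule, we have $\frac12\sum_bt(A,b)\ge S(\tau)/\rho^3$, where

$$S(\tau)=\tfrac12\big[0.99\,(2+\tau/2)^{-3}-0.2024\,(2-\tau/2)^{-3}\big].$$

Hölder's inequality gives $-S'\ge\frac34(0.99^{1/5}+0.2024^{1/5})^5/4^4>0.0445$. Also $S(1)>0.0015$, so $S\ge0.046-0.0445\,\tau$.

We claim that this repulsion suffices. That is, for every $\psi$ on the disk, with no boundary condition,

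$$Q\equiv\int_{r<\rho}\big[|\nabla\psi|^2+(E_B-Uw)|\psi|^2\big]\ \ge\ -\frac U{\rho^3}\int_{r<\rho}(0.046-0.0445\,\tau)|\psi|^2.\tag{11}$$

We combine two lower bounds on $Q$. The first is $Q\ge U\int(1.54-w)|\psi|^2$, from Eq. (6). For the second, take $g=\frac\pi2\tau^{3/2}$ and use the IMS localization identity [14],

$$|\nabla\psi|^2=|\nabla(\psi\cos g)|^2+|\nabla(\psi\sin g)|^2-g'^2|\psi|^2.$$

The function $\psi\cos g$ vanishes on the rim and extends by zero to the plane. Its contribution to $Q$ is thus nonnegative, by the definition of $E_B$. Since $g'^2=9\pi^2r/16\rho^3\le0.0556\,Ur/\rho^3$, we obtain

$$Q\ge U\int\big[(1.54-w)\sin^2g-0.0556\,r/\rho^3\big]|\psi|^2.$$

Add the two bounds with weights $\lambda$ and $1-\lambda$. Equation (11) follows if, for $r<\rho$,

$$(w-1.54)\,\rho^3\big[\lambda+(1-\lambda)\sin^2g\big]+0.0556\,(1-\lambda)\,r+0.0445\,\frac r\rho\ \le\ 0.046.\tag{12}$$

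We choose $\lambda=1$ for $\rho\le0.44$, $\lambda=1/3$ for $0.44<\rho\le0.6$, and $\lambda=0$ for $\rho>0.6$. Note that $r^3\le\rho^3\sin^2g\le\pi^2r^3/4$.

For $r\ge0.3$, the first term of Eq. (12) is at most $-(1.54-w)r^3\le0$. This settles the case $\lambda=1$. In the other two cases the remaining terms are below $0.14\,r$, and Eq. (5) applies.

For $r\le0.3$, we use Eq. (4) and $\frac{\pi^2}4\,0.46\,r^3(1-r^2/0.09)\le0.0057$. The left side of Eq. (12) is then at most

$$0.46\,\lambda\rho^3(1-r^2/0.09)+(1-\lambda)(0.0556\,r+0.0057)+0.0445\,r/\rho.$$

This is convex in $\rho$, and decreasing in $\rho$ when $\lambda=0$, so only the endpoints of the three ranges need checking. At each it is a polynomial of degree at most two in $r$. Its maxima on $[0,0.3]$, rounded upward, are:

| $(\rho,\lambda)$ | $(0.3,1)$ | $(0.44,1)$ | $(0.44,\frac13)$ | $(0.6,\frac13)$ | $(0.6,0)$ |
|---|---|---|---|---|---|
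| maximum | 0.0445 | 0.0451 | 0.0453 | 0.0454 | 0.0447 |

All are below $0.046$, which proves Eq. (11).

*The remaining molecules.* We now show that, in every configuration,

$$\mathcal V_F+\frac12\sum_A\sum_{b\in F}t(A,b)\ \ge\ -1.52\,N_F.\tag{13}$$

The difficulty is that one molecule can attract arbitrarily many others. We split $w=G+q$, with

$$G(r)=\tfrac3{80}(2-r)^2(4+r)\quad(r\le2),\qquad G(r)=0\quad(r>2),$$

and control the two parts differently.

The part $G$ is proportional to the overlap volume of two unit balls in three dimensions whose centers are a distance $r$ apart. It can therefore be treated by counting particles in balls, as in Ref. [15]. Draw all molecules in one plane, and let a unit ball contain $k$ upper and $l$ lower molecules of $F$. Since $(k-l)(k-l-1)\ge0$ for integers,

$$kl\le l+\binom k2+\binom l2.$$

Integrating over the center of the ball, and using $G(0)=0.6$, gives

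$$\sum_{i,j\in F}G(r_{ij})\le0.6\,N_F+\sum_{\text{bonds in }F}G(s).\tag{14}$$

For the part $q$ we use greedy matching [16]. Remove a closest interlayer pair from $F$, and repeat. Since $M\ge N$, this produces $N_F$ matched pairs.

Consider two molecules $a,b\in F$ in opposite layers that are not matched to each other. Let $a$ be the one removed first, together with its partner $a^*$. Then $|a-a^*|\le|a-b|$, so the bond $\{a^*,b\}$ has length $s\le2|a-b|$. The bond determines the original pair, because $a^*$ is its first-removed member. Hence, with $q^*(r)=\sup_{r'\ge r}\max(q(r'),0)$,

$$\sum_{\text{not matched}}q(r_{ij})\le\sum_{\text{bonds in }F}q^*(s/2).$$

Together with Eq. (14), this gives

$$\mathcal V_F\ge-\sum_{\rm matched}[q(r)+0.6]+\sum_{\text{bonds in }F}\sigma(s),\qquad\sigma(s)=\frac{0.99}{s^3}-G(s)-q^*(s/2).\tag{15}$$

We first check that $\sigma\ge0$. For $r\le2$,

$$q'=-(4-r^2)\big[3r(1+r^2)^{-7/2}-9/80\big].$$

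Thus $q$ decreases on $[0.3,1]$ and has no interior maximum on $[1,2]$. As $q(1)$ and $q(2)$ are negative, $q<0$ for all $r\ge1$. For $r\le1$, Eq. (3) gives

$$8r^3q\le p(r)\equiv2.216\,r-4.8\,r^3+3.6\,r^4-0.3\,r^6.$$

On $[0,1]$, $p$ is concave up to a single inflection point beyond $0.6$ and convex after it. Since $p(0.6)<0.746$, $|p'(0.6)|<0.003$ and $p(1)=0.716$, we have $p<3/4$. Therefore $q^*(s/2)\le0.75\,s^{-3}$. The maximum of $s^3G$, at $s=\sqrt5-1$, is below $0.217$. These two bounds give $\sigma\ge0$.

It remains to supply each matched pair with at least $q(r)-0.92$ from the nonnegative terms $\sigma$ and $t/2$. Nothing is needed for $r\ge0.37$, because $q(0.37)<0.917$.

A shorter matched pair is not isolated, so a third molecule $b$ lies within $2\max(r,0.3)$ of its midpoint. This molecule forms a bond of length $s\le2.5\max(r,0.3)$ with one member $a$ of the pair. There are two cases.

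- If $b\in F$, the pair takes $\sigma(s)/2$. A bond has two ends, so it is claimed at most twice.
- If $b$ belongs to an isolated pair $A$, the pair takes $t(A,a)/2$, which no other pair claims. Here $t(A,a)\ge t_0(s)\equiv0.99\,s^{-3}-w(3s/5)$.

Both $\sigma$ and $t_0$ decrease on $(0,1]$, since $|G'|\le0.45$ and the slopes of $w$ and $q^*$ are at least $-3$. It thus suffices to evaluate them at the largest allowed $s$. For $r\le0.3$, Eq. (4) and $G\ge0.6-0.45\,r$ give $q\le1.41$. We also use $q(0.3)<1.074$, $q^*(0.375)<0.905$ and $q^*(0.4625)<0.705$. The result is:

| pair length | $q-0.92\le$ | $s\le$ | $\sigma(s)\ge$ | $t_0(s)\ge$ |
|---|---|---|---|---|
| $r\le0.3$ | 0.49 | 0.75 | 1.16 | 1.21 |
| $0.3\le r\le0.37$ | 0.16 | 0.925 | 0.33 | 0.38 |

In each row, half of either of the last two entries covers the required amount. This proves Eq. (13).

We can now add the pieces. Of the term $NE_B$, assign $E_B$ to each isolated pair, which leaves $N_FE_B$. By Eq. (11), each isolated pair then contributes a nonnegative amount. By Eqs. (6) and (13), the set $F$ contributes at least $(1.54-1.52)UN_F$. This proves Eq. (8), and hence Eq. (1).

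Placing $N$ dimers and $M-N$ free molecules far apart shows that $-NE_B$ is the bottom of the spectrum. For $M\ge2$, the relative motion cannot have a bound state even at this threshold. Such a state, multiplied by an increasingly broad center-of-mass wave packet, would have $\langle H\rangle\to-NE_B$ at fixed $\langle\mathcal R\rangle>0$, contradicting Eq. (1).

## IV. Low Density Results: Intralayer Interaction Effects on the Equation of State

We now take $M=N$ fermions in a Dirichlet square of side $L$. Let $e_\pm(n)$ be the ground-state energy densities of bosons with kinetic energy $-\frac14\nabla^2$ and pair potentials

$$V_-(R)=\begin{cases}1/(800\,U^2),&R\le U,\\0,&R>U,\end{cases}\qquad V_+(R)=\begin{cases}\infty,&R\le U,\\CU/R^3,&R>U.\end{cases}$$

Here and below, $C$ denotes absolute constants. We show that for all $n$ and all $U\ge100$,

$$e_-(n)\ \le\ e(n)+E_Bn\ \le\ e_+(n).\tag{16}$$

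*Lower bound.* We construct a Bose wave function from the probability density of the lower layer. This adapts the Hoffmann-Ostenhof inequality [17] so that the kinetic energy carries the dimer mass.

Let $\kappa_0(\mathbf z)=e^{-|\mathbf z|}/2\pi$, and let $\kappa$ be its periodization on a torus of side $L+\sqrt L$. Then $|\nabla\kappa|\le\kappa$. Define $\Phi>0$ by

$$\Phi(\mathbf z_1,\dots,\mathbf z_N)^2=\int|\Psi|^2K\,d\mathbf x\,d\mathbf y,\qquad K=\prod_j\kappa(\mathbf z_j-\mathbf y_j).$$

This function is normalized and symmetric. The field $\mathbf B_j=\nabla_j\Phi/\Phi$ obeys $|\mathbf B_j|\le1/2$.

Let $\chi_{ij}$ equal $1$ for $\eta_{ij}\le1/2$ and $0$ for $\eta_{ij}\ge2/3$, and be linear in $\eta_{ij}$ in between. For each $j$, at most one $\chi_{ij}$ is nonzero. The operator $\mathbf P_{ij}$ leaves $r_{ij}$ fixed and changes $\delta_{ij}$ at a rate of at most one. Since $\delta_{ij}\ge0.45$ on the support of $\chi_{ij}$, we have $|\mathbf P_{ij}\chi_{ij}|\le9$.

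Using $\nabla_{\mathbf z_j}K=-\mathbf P_{ij}K$ and integrating by parts, we find

$$\nabla_j\Phi^2=\int K\Big[2\sum_i\chi_{ij}\,{\rm Re}(\Psi^*\mathbf P_{ij}\Psi)+\mathbf J_j|\Psi|^2\Big]d\mathbf x\,d\mathbf y,$$

$$\mathbf J_j=\sum_i\mathbf P_{ij}\chi_{ij}+\Big(1-\sum_i\chi_{ij}\Big)\frac{\nabla\kappa}{\kappa}(\mathbf z_j-\mathbf y_j).$$

Here $|\mathbf J_j|\le10$, and $\mathbf J_j=0$ whenever $\mathbf y_j$ belongs to an isolated pair. Insert this into the identity $|\nabla_j\Phi|^2=\mathbf B_j\cdot\nabla_j\Phi^2-|\mathbf B_j|^2\Phi^2$ and complete the square in $\mathbf B_j$. Integrating and summing over $j$ gives

$$\frac14\sum_j\int|\nabla_j\Phi|^2\le T_{\rm cm}+\frac54\langle N_F\rangle.\tag{17}$$

Since $U/50\ge2$, both terms are covered by Eq. (8).

Averaging $V_-$ over $\Phi^2$ is the same as averaging $\tilde V=V_-*\kappa_0*\kappa_0$ over the lower-layer positions, apart from periodic images. The images are at least $\sqrt L$ away. As $\tilde V$ decays exponentially, their total contribution vanishes when $L\to\infty$.

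For $R\le2U$ we have $\tilde V\le1/(800U^2)\le U/(100R^3)$. For $R>2U$, the two convolutions must produce a displacement larger than $R/2$. The third moment of this displacement is at most $192$, so $\tilde V\le1536/(800U^2R^3)\le U/(100R^3)$ again.

The potential energy of $\Phi$ is therefore covered by the term $U\langle\mathcal R\rangle/100$ in Eq. (8). Taking $L\to\infty$ proves the left inequality in Eq. (16).

*Upper bound.* Multiplying the dimer equation by $r^2\phi$ and integrating gives $\int r^2(E_B-Uw)\phi^2\le1$. Equations (3) and (6) then imply $\int r^2\phi^2<1/5$.

Let $\xi$ be a fixed smooth cutoff equal to $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $\ell\ge1$, let $f_\ell$ be the normalized function proportional to $\phi(r)\xi(r/\ell)$. The weight of $\phi^2$ beyond $\ell/2$ is below $4/(5\ell^2)$, and the derivatives of the cutoff are $O(1/\ell)$. Hence

$$\langle f_\ell|-\nabla^2-Uw+E_B|f_\ell\rangle=\frac{\int\phi^2|\nabla\xi(r/\ell)|^2}{\int\phi^2\,\xi(r/\ell)^2}\le C\ell^{-4},\qquad\|\partial_\ell f_\ell\|^2\le C\ell^{-4}.\tag{18}$$

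Take any normalized Bose state $\Phi$ with hard-core diameter $U$, confined to a concentric square of side $L-\sqrt L$. With $\mathbf R_i=(\mathbf x_i+\mathbf y_i)/2$ and $R_{ik}=|\mathbf R_i-\mathbf R_k|$, set

$$\Psi_0=\Phi(\mathbf R_1,\dots,\mathbf R_N)\prod_if_{\ell_i}(\mathbf x_i-\mathbf y_i),\qquad\ell_i=\tfrac14\min\Big(\sqrt L,\ \min_{k\ne i}R_{ik}\Big).$$

On the support of $\Psi_0$, molecules from different pairs $i,k$ are at least $\frac34R_{ik}$ apart. In particular, $\mathbf y_i$ is the unique lower molecule nearest to $\mathbf x_i$. The $N!$ terms obtained by antisymmetrizing in the $\mathbf y$ variables thus have disjoint supports. Their normalized sum is antisymmetric in both layers and has the same energy as $\Psi_0$.

Because $f_\ell$ is real and normalized, $\langle f_\ell|\partial_\ell f_\ell\rangle=0$. All cross terms in the center-of-mass kinetic energy therefore vanish. Also $\sum_k|\nabla_{\mathbf R_k}\ell_i|^2\le1/8$, so Eq. (18) bounds the total cost of the cutoffs by $C\sum_{i<k}R_{ik}^{-4}+CN/L^2$.

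Since $-w\le r^{-3}$, the interaction between two pairs is at most $4U(4/3)^3R_{ik}^{-3}$. Both contributions are covered by $V_+$, up to a term that stays bounded as $L\to\infty$. This proves the right inequality in Eq. (16).

*The dilute limit.* We use the theorem of Fournais, Girardot, Junge, Morin and Olivieri [18], whose leading term is due to Schick [19] and was proved by Lieb and Yngvason [20]. Consider bosons in the plane with Hamiltonian $-\sum\nabla^2+\sum v$. Let $v\ge0$ be radial, possibly with a hard core, with scattering length $a$ and $v(R)=O(R^{-2-\epsilon})$ at infinity for some $\epsilon>0$. Then, independently of boundary conditions, the energy density as $na^2\to0$ is

$$4\pi n^2Y_a\Big[1-Y_a|\ln Y_a|+\big(2\gamma+\tfrac12+\ln\pi\big)Y_a\Big]+o(n^2Y_a^2),$$

where $Y_a=1/|\ln na^2|$ and $\gamma$ is Euler's constant.

We apply this with $v=4V_\pm$ and divide by four. When lengths are measured in units of $U$, both Bose problems become independent of $U$. Their scattering lengths are thus fixed multiples of $r_0$, so $Y_a=Y+O(Y^2)$ for both. The two sides of Eq. (16) agree through the term $Y|\ln Y|$, which proves Eq. (2).

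The chemical potential per molecule is $\mu=e'(n)/2$. By convexity, either one-sided derivative lies between the difference quotients with steps $\pm n\sqrt Y$. Restoring units, with $E_F=2\pi\hbar^2n/m$, we obtain

$$\mu=-\frac{E_B}2+\frac{E_F}{2|\ln(nr_0^2)|}\Big[1+O(\sqrt Y)\Big].\tag{19}$$

Equations (2) and (8) also show that the fraction of ground-state molecules outside isolated pairs is $O(nd^2Y/U)$.

## V. Discussion

For $U\ge100$, the dimer description of the dilute bilayer follows from the microscopic Hamiltonian. The intralayer repulsion excludes clusters of every size, and the interaction energy is that of a two-dimensional Bose gas of mass $2m$.

Reference [4] uses $\mu+E_B/2=nV_{\rm eff}(0)/2$ with intralayer repulsion and $\mu+E_B/2=E_F$ without it. Both are linear in $n$, and both exceed the shift in Eq. (19) by a factor that diverges logarithmically. Our upper bound in fact works for every fixed $U>0$, with a sufficiently large hard core and $U$-dependent constants, because $\phi$ always decays exponentially. A positive interaction energy proportional to $n^2$ is therefore excluded in the dilute limit at any coupling.

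Reference [4] also raised the possibility of collapse at high density, for layers of finite width. For thin layers, the elementary bound (7) rules this out at every $U$. Dividing the box into about $N/2$ square cells leaves at least about $N/2$ bonds per layer with length at most about $2/\sqrt n$. In the units of Section II, this gives $e(n)\ge-2Un+0.09\,Un^{5/2}$. Crystallization is not excluded.

The results have definite limits. Equations (1) and (2) are not proved for $U<100$, which includes the couplings considered in Ref. [4]. The threshold is sufficient and is far above the few-body value found in Ref. [10]. We have not proved condensate long-range order or located the crossover line. The constant in the $O(Y)$ term is not optimized, and determining that term would require the dimer-dimer scattering length.

Regarding experiments, fully polarized LiCs and NaK have $r_0\approx60\,\mu$m and $7\,\mu$m [10]. The condition $U\ge100$ then means $d\lesssim0.6\,\mu$m and $d\lesssim70$ nm, respectively. A spacing of 50 nm has been realized with magnetic atoms [21]. In either case the layers must be thin compared with $d$, and inelastic losses lie outside our model.

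The main open question is whether Eq. (1), with a suitable remainder, holds for fermions at every $U$. Since bosons are found to bind at weak coupling, a proof there would have to use the Pauli principle.
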